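\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\w}{\mathfrak{w}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\tf}{tf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\bf A single metricity condition for the Null Surface Formulation of GR in four and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the $\frac16(n^2-4)(n-3)$ metricity conditions of the $n$-dimensional Null Surface Formulation of General Relativity are equivalent to one real scalar condition, for every $n\geq4$. The condition is an explicit linear combination of the generalized W\"unschmann expressions. The equivalence holds for smooth Lorentzian data, exactly and at each order of perturbation theory, and for analytic data of any signature. We also give the conformal factor in closed form, so that the Einstein equations become two real scalar equations for one real function. In vacuum the two can be merged into one equation, which is not local in the parameters.
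\end{abstract}

\section{Introduction}

The null surface formulation (NSF) of General Relativity goes back to work of Kozameh and Newman in 1983~\cite{KN}, and was developed by Frittelli, Kozameh and Newman~\cite{FKN1,FKN2}. Its basic variable is a function $Z(x^a,s^i)$ of a point of an $n$-dimensional manifold and of $n-2$ parameters. A conformal metric is recovered by asking that
\begin{equation}
g^{ab}(x)\,Z_{,a}(x,s)\,Z_{,b}(x,s)=0\qquad\text{for all } s. \label{eik}
\end{equation}
For a general $Z$ there is no such metric. The obstruction is one real function in three dimensions, the W\"unschmann invariant~\cite{FIK}, and one complex function in four. Gallo~\cite{Gallo} extended the formalism to every $n\geq4$ and found
\begin{equation}
\tfrac16(n^2-4)(n-3)=2,\ 7,\ 16,\ 30,\ \dots \label{count}
\end{equation}
real metricity conditions. His field equations consist of these conditions, $n-2$ first order equations for a conformal factor $\Omega(x,s)$, and one second order equation for $\Omega$. The count (\ref{count}) is also the one given in the recent review~\cite{GK}.

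The geometry behind these conditions is understood. At fixed $x$ the covectors $Z_{,a}$ describe a hypersurface in a projective space, and eq.~(\ref{eik}) says that it lies on a quadric. By the Maschke--Pick--Berwald theorem, a nondegenerate hypersurface lies on a quadric exactly when its cubic form vanishes~\cite[Ch.~II, Theorem~4.5]{NS}. General fields of cones were studied by Holland and Sparling~\cite{HS} and by Makhmali, who identified conformal structures as those with vanishing Fubini cubic form~\cite[Proposition~2.12]{Mak}. For surfaces, which correspond to $n=4$, Zawalski~\cite{Zaw} wrote the criterion as two third order PDEs and showed that they form a minimal set of generators of the associated differential ideal. In all these works the whole cubic form is required to vanish.

Our aim is to prove that one component is enough. The function $Z$ determines two tensors on the parameter space: a metric $h_{ij}$, and a trace-free symmetric tensor $W_{ijk}$ that collects the conditions (\ref{count}). Let $\varphi(s)$ be $|s|^2$ if the parameters range over a ball, or any Morse function if they range over the sphere. We show in Theorem~\ref{main} that the real equation
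\begin{equation}
\w\equiv W_{ijk}X^iX^jX^k=0,\qquad X^i=h^{ij}\partial_j\varphi, \label{single}
\end{equation}
forces $W_{ijk}=0$. No boundary condition, analyticity or closeness to flat space is assumed. To our knowledge this is new also for $n=4$, where it replaces the complex metricity condition by a real one.

Any real system can be written as one equation by summing squares, but the resulting equation has zero linearization at its solutions. Eq.~(\ref{single}) is linear in $W_{ijk}$, and it remains equivalent to the full system at every order of perturbation theory (Theorem~\ref{pert}). Since it is one equation for one unknown, the metricity problem is no longer overdetermined.

We also eliminate $\Omega$. In four dimensions this was done in~\cite{IKR} by passing to the Bach equation. Here we fix a volume form, as in unimodular gravity, and obtain the Einstein equations themselves as two scalar equations for $Z$ (Theorem~\ref{einstein}), or in vacuum as one (Theorem~\ref{merged}).

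The proof turns eq.~(\ref{single}) into a linear third order equation, which is hyperbolic with $\varphi$ as time and degenerates at the critical points of $\varphi$. We treat it with two known tools: the Fischer inner product on polynomials~\cite{Fischer,Shapiro}, and weighted energy estimates of the kind used for Fuchsian hyperbolic equations~\cite{Tahara}. What we need from both is proved in the appendices. That variable coefficients can shorten a system of PDEs is suggested by Stafford's theorem, according to which every left ideal of a Weyl algebra has two generators~\cite{Stafford}; we do not use that theorem.

\section{Families of surfaces and their dual system of PDEs}

Let $\M$ and $\N$ be connected manifolds without boundary, of dimensions $n\geq4$ and $d=n-2$, with local coordinates $x^a$ and $s^i$. Let $Z$ be a real function on $\M\times\N$. All data are $C^\infty$. Subscripts $i,j,k,l$ on $Z$, $p$, $f$ and $F$ denote derivatives with respect to the parameters, and round brackets denote symmetrization. We write
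\begin{equation}
p=Z_{,a}\,dx^a\in T^*_x\M .
\end{equation}
Suppose that $p,p_1,\dots,p_d$ are linearly independent, and complete them to a basis with a covector $r(x,s)$. Then
\begin{eqnarray}
p_{ij}&=&a_{ij}\,p+\Gamma^l_{ij}\,p_l+h_{ij}\,r,\label{str2}\\
p_{ijk}&\equiv&t_{ijk}\,r\pmod{p,p_1,\dots,p_d}.\label{str3}
\end{eqnarray}
The coefficients $h_{ij}$ form a tensor on $\N$, and a change of $r$ multiplies it by a nonzero factor.

\begin{definition}
The family $Z$ is nondegenerate if $p,p_1,\dots,p_d$ are independent and $\det h\neq0$ everywhere. It is Lorentzian if moreover $h$ is definite.
\end{definition}

For a Lorentzian family, the covectors $r$ that make $h$ positive fill an open half-space. A partition of unity therefore gives a global $r$ with $h>0$, and we always make such a choice.

Since $d+2=n$, the trace-free part of a symmetric array $T_{ijk}$ is
\begin{equation}
\tf T_{ijk}=T_{ijk}-\frac3n\,h_{(ij}T_{k)lm}h^{lm}.
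\end{equation}

\begin{definition}
The W\"unschmann tensor of a nondegenerate family is
\begin{equation}
W_{ijk}=\tf K_{ijk},\qquad K_{ijk}=t_{ijk}-3\,\Gamma^l_{(ij}h_{k)l}.\label{defW}
\end{equation}
\end{definition}

Up to normalization, $W$ is the Fubini cubic form of the hypersurface $s\mapsto[p]$. We check in the next section that it is a tensor.

In the NSF one often starts from an integrable system
\begin{equation}
Z_{ij}=\Lambda_{ij}(s,u,w_l,R),\qquad u=Z,\quad w_l=Z_l,\label{system}
\end{equation}
where $R$ is a fixed linear combination of the $Z_{ij}$. Then $\M$ is the local solution space, on which $(u,w_l,R)$ are coordinates for each $s$. Taking $r=R_{,a}dx^a$ and differentiating with respect to $x^a$, we get
\begin{equation}
h_{ij}=\frac{\partial\Lambda_{ij}}{\partial R},\qquad
\Gamma^l_{ij}=\frac{\partial\Lambda_{ij}}{\partial w_l},\qquad
t_{ijk}=\frac{\partial (D_k\Lambda_{ij})}{\partial R},\label{dict}
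\end{equation}
where $D_k$ is the total derivative. Thus $W$ can be computed without solving the system.

In~\cite{Gallo} the parameters are $s,s^*,\gamma^m$, with $R=\partial_{ss^*}Z$. The functions $\Lambda_{ss}$, $\Lambda_{s^*s^*}$, $\Lambda_{sm}$, $\Lambda_{s^*m}$, $\Lambda_{lm}$ are called $S$, $S^*$, $\Phi_m$, $\Phi^*_m$, $\Upsilon_{lm}$. The third derivatives of the eikonal equation computed there are, in our notation,
\begin{equation}
\m_{ijk}=K_{ijk}+3h_{(ij}\mathfrak g_{k)},\label{gallom}
\end{equation}
where $\mathfrak g_k$ stands for the components $\mathfrak g^{+R},\mathfrak g^{-R},\mathfrak g^{mR}$ of the conformal metric. These components are found from $\m_{ss^*k}=0$, which has a unique solution when $S_RS^*_R\neq4$. The remaining $\m_{ijk}$ are the metricity conditions (\ref{count}). Clearly $W=\tf\m$. Conversely, if $W=0$ then some choice of $\mathfrak g_k$ makes all of (\ref{gallom}) vanish, and by uniqueness it is the choice just described. So the metricity conditions of~\cite{Gallo} are equivalent to $W=0$.

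\section{$n$-dimensional conformal metrics}

Fix $x$, and let $Z$ be nondegenerate. A candidate for $g^{ab}(x)$ is a symmetric bilinear form $q$ on $T^*_x\M$, independent of $s$. To any such $q$ we attach the functions of $s$
\begin{equation}
f=f_q=q(p,p),\qquad\lambda=q(p,r),\qquad\mu_i=q(p_i,r),\qquad\kappa=q(r,r).
\end{equation}
Differentiating $f$ twice and using eq.~(\ref{str2}) gives
\begin{equation}
q(p,p_i)=\tfrac12f_i,\qquad
q(p_i,p_j)=\tfrac12f_{ij}-\tfrac12\Gamma^l_{ij}f_l-a_{ij}f-\lambda h_{ij}.\label{gram}
\end{equation}
Hence the values of $f,f_i,f_{ij},\lambda,\mu_i,\kappa$ at any one point are linear coordinates on the space of forms $q$. The third derivative is $\frac12f_{ijk}=q(p,p_{ijk})+3q(p_{(i},p_{jk)})$. By eqs.~(\ref{str2}), (\ref{str3}) and (\ref{gram}), it takes the form
\begin{equation}
f_{ijk}=2\lambda K_{ijk}+6h_{(ij}\mu_{k)}+b_{ijk}[f],\label{third}
\end{equation}
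where $b_{ijk}$ is a linear differential operator of order at most two, whose coefficients are smooth and do not depend on $q$. For an arbitrary function $F(s)$ put
\begin{equation}
B_{ijk}[F]=\tf\big(F_{ijk}-b_{ijk}[F]\big).
\end{equation}
The trace-free part of eq.~(\ref{third}) is the identity on which the paper rests:
\begin{equation}
B_{ijk}[f_q]=2\lambda\,W_{ijk}\qquad\text{for every } q.\label{basic}
\end{equation}

Both $B$ and $W$ are independent of the coordinates on $\N$. Indeed, let $B'$ and $W'$ be computed in another chart and transformed as tensors. Then $B-B'$ has order at most two, and $(B-B')[f_q]=2\lambda(W-W')$. Since $\lambda$ and the $2$-jet of $f_q$ can be prescribed independently at a point, $B=B'$ and $W=W'$. Similarly, using forms for which $f_q$ has zero $2$-jet at a point, one sees that a change of $r$ multiplies $W$ and $h$ by the same factor.

\begin{lemma}\label{rigid}
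Suppose that the $2$-jet of $f_q$ vanishes at a point $s_0$.
\begin{enumerate}
\item[(i)] If $\lambda(s_0)\neq0$, then $q$ is the orthogonal sum of a form of signature $(1,1)$ and of $-\lambda h$. In the basis $p,p_i,r$ at $s_0$, $|\det q|=|\lambda|^n|\det h|$.
\item[(ii)] If $\lambda(s_0)=0$ and the $4$-jet of $f_q$ vanishes at $s_0$, then $q=0$.
\end{enumerate}
In particular, the forms $q$ for which $f_q$ has zero $4$-jet at $s_0$ make up a space of dimension at most one.
\end{lemma}

\begin{proof}
At $s_0$ we have $q(p,p)=q(p,p_i)=0$ and $q(p_i,p_j)=-\lambda h_{ij}$. If $\lambda\neq0$, adding multiples of $p$ to $p_i$ and $r$ removes $\mu_i$ and $\kappa$, and (i) follows.

In case (ii), the trace of eq.~(\ref{third}) gives $\mu_i=0$, so $\kappa$ is the only entry of $q$ that can be nonzero. In coordinates centered at $s_0$, the component of $p(s)$ along $r(s_0)$ is $\frac12h(s,s)+O(|s|^3)$, where $h(s,s)=h_{ij}(s_0)s^is^j$. Therefore
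\begin{equation}
f_q=\tfrac14\,\kappa(s_0)\,h(s,s)^2+O(|s|^5),\label{kappa}
\end{equation}
and $\kappa(s_0)=0$.
\end{proof}

Thus a nonzero solution $q$ of $f_q\equiv0$ is unique up to scale, has $\lambda\neq0$ everywhere, and is nondegenerate. It has Lorentzian signature exactly when $h$ is definite, which explains our terminology.

\section{The single metricity condition}

\begin{definition}
A function $\varphi$ on $\N$ is admissible if its critical points are nondegenerate and $\{\varphi\leq c\}$ is compact for each value $c$ taken by $\varphi$.
\end{definition}

Examples are $|s|^2$ on a ball of any radius centered at the origin, and every Morse function on a compact $\N$. For a Lorentzian family and an admissible $\varphi$, put $X^i=h^{ij}\partial_j\varphi$. The scalar in eq.~(\ref{single}) is
\begin{equation}
\w=\Big(X^iX^j-\frac3n\,h(X,X)\,h^{ij}\Big)X^kK_{ijk}.\label{wexplicit}
\end{equation}
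Its vanishing does not depend on $r$, and $K_{ijk}$ may be replaced by $\m_{ijk}$ in this formula.

\begin{theorem}\label{main}
Let $n\geq4$, let $Z$ be a Lorentzian family and let $\varphi$ be admissible. The following are equivalent:
\begin{enumerate}
\item[(a)] there is a smooth Lorentzian metric on $\M$ satisfying eq.~(\ref{eik});
\item[(b)] $W_{ijk}=0$ on $\M\times\N$;
\item[(c)] $\w=0$ on $\M\times\N$.
\end{enumerate}
The metric is unique up to a factor depending on $x$.
\end{theorem}

The equivalence of (a) and (b) is the classical part. The new statement is that (c) implies them. To prove it we fix $x$ and introduce the linear operator
\begin{equation}
LF=X^iX^jX^kB_{ijk}[F]
\end{equation}
on $\N$. By eq.~(\ref{basic}),
\begin{equation}
Lf_q=2\lambda\,\w\qquad\text{for every } q.\label{Lf}
\end{equation}
If $\w=0$, then $q\mapsto f_q$ maps a space of dimension $n(n+1)/2$ into the kernel of $L$. We will see that this kernel has dimension only
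\begin{equation}
D=\tfrac12n(n+1)-1 .
\end{equation}
Some $q\neq0$ must then have $f_q\equiv0$, and this $q$ is the metric.

Two properties of $L$ are needed. The first concerns a local minimum $s_0$ of $\varphi$. In coordinates centered there, $X=X_0+O(|s|^2)$, where $X_0^i=h^{ij}(s_0)\,\partial_{jl}\varphi(s_0)\,s^l$. Let
\begin{equation}
L_0F=X_0^iX_0^jX_0^k\,\tf F_{ijk},
\end{equation}
with traces taken using the constant metric $h(s_0)$. This operator preserves the degree of homogeneous polynomials. Since $X=O(|s|)$ and $b_{ijk}$ has order at most two, for $P$ homogeneous of degree $m$ we have
\begin{equation}
F=P+O(|s|^{m+1})\quad\Longrightarrow\quad LF=L_0P+O(|s|^{m+1}).\label{leading}
\end{equation}

\begin{lemma}\label{fischer}
On polynomials, the kernel of $L_0$ is spanned by
\begin{equation}
1,\qquad s^i,\qquad s^is^j,\qquad s^i\,h(s,s),\qquad h(s,s)^2,\label{kernel}
\end{equation}
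and has dimension $D$. It meets the range of $L_0$ only in zero.
\end{lemma}

The second property carries information from one level of $\varphi$ to the next. We call a function \emph{flat} at a point if it vanishes there together with all its derivatives.

\begin{lemma}\label{energy}
Let $0<\delta\leq1$. Suppose that $\{\varphi\leq c+\delta\}$ is compact and that $(c,c+\delta]$ contains no critical value; $c$ itself may be critical. If $LF=0$ in a neighborhood of $\{\varphi\leq c+\delta\}$ and $F$ is flat at every point of $\{\varphi\leq c\}$, then $F=0$ on $\{\varphi\leq c+\delta\}$.
\end{lemma}

The lemmas are proved in Appendices A and B. Together they determine the kernel of $L$.

\begin{proposition}\label{linear}
Suppose that $\w(x,\cdot)=0$ on $\N$, and let $F$ be a smooth solution of $LF=0$ on $\N$. Then the forms $q$ with $f_q=F$ make up an affine line.
\end{proposition}

\begin{proof}
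For $s\in\N$ let $Q_s$ be the set of forms $q$ such that $f_q-F$ is flat at $s$. By Lemma~\ref{rigid}, it is empty, a point or an affine line.

\emph{Step 1: $Q_s$ is a line at each local minimum of $\varphi$.} Let $\mathcal T$ be the space of Taylor series at $s$ of smooth functions annihilated by $L$. By eq.~(\ref{leading}), the lowest term of a nonzero element of $\mathcal T$ lies in $\ker L_0$. Filtering $\mathcal T$ by the order of vanishing and using Lemma~\ref{fischer}, we get $\dim\mathcal T\leq D$. By eq.~(\ref{Lf}), the Taylor series of each $f_q$ belongs to $\mathcal T$. This defines a linear map from a space of dimension $D+1$ to $\mathcal T$, with kernel of dimension at most one. The map is therefore onto and its kernel has dimension exactly one. The set $Q_s$ is one of its fibers.

\emph{Step 2: the good set.} Call $s$ good if there is a line of forms $q$ for which $f_q=F$ in a neighborhood of $s$. That line must be $Q_s$. The good points form an open set, on which $Q_s$ is locally constant. As $\N$ is connected, it suffices to prove that all points are good. Suppose not. By admissibility, $\varphi$ attains a minimum $c$ on the closed set of points that are not good. All points of $\{\varphi<c\}$ are then good. Let $\mathcal K=\{\varphi\leq c\}$.

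\emph{Step 3: $Q_s$ is a line for all $s\in\mathcal K$, and is locally constant on $\mathcal K$.} Only points with $\varphi(s)=c$ need attention. A local minimum at this level is an isolated point of $\mathcal K$, and Step 1 applies.

At any other such point, the implicit function theorem or the Morse lemma gives a neighborhood $V$ with the following properties. The set $V\cap\{\varphi<c\}$ has one or two components, each has $s$ in its closure, and their closures cover $V\cap\mathcal K$. On each component $U$ the line $Q$ is constant. By continuity of the derivatives of $f_q-F$, this line is contained in $Q_{s'}$, and so equals $Q_{s'}$, for every $s'\in\overline U$. Since $s\in\overline U$, we have $Q_{s'}=Q_s$ throughout $V\cap\mathcal K$.

\emph{Step 4: crossing the level $c$.} By Step 3, $\mathcal K$ is a finite disjoint union of compact sets $\mathcal K_\alpha$, on each of which $Q_s$ is a fixed line $Q_\alpha$. Choose disjoint open neighborhoods $V_\alpha$ of these sets. For small $\delta$, the set $\{\varphi\leq c+\delta\}$ is compact and lies in $\bigcup V_\alpha$, and $(c,c+\delta]$ contains no critical value. Take any $q_\alpha\in Q_\alpha$. The function equal to $f_{q_\alpha}-F$ on $V_\alpha$ satisfies the hypotheses of Lemma~\ref{energy}, so it vanishes on $\{\varphi\leq c+\delta\}$. Hence all points of $\{\varphi<c+\delta\}$ are good, contrary to the choice of $c$.
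\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If (a) holds, take $q=g^{ab}(x)$ in eq.~(\ref{basic}). Since $f_q=0$ and $\lambda\neq0$, (b) follows. Obviously (b) implies (c).

Assume (c) and fix $s_0\in\N$. For each $x$, Proposition~\ref{linear} with $F=0$ and Lemma~\ref{rigid} give a unique form $q(x)$ with $f_q\equiv0$ and $\lambda(s_0)=1$. Its signature is $(+,-,\dots,-)$. The linear map that sends $q$ to $\lambda(s_0)$ and the $4$-jet of $f_q$ at $s_0$ is injective and depends smoothly on $x$. It thus has, locally, a smooth left inverse, and so $q(x)$ is smooth. This proves (a). Uniqueness follows from Lemma~\ref{rigid}.
\end{proof}

Because $\N$ may be an arbitrarily small ball, the theorem applies to the system (\ref{system}) near any given point. The NSF equations are usually solved perturbatively, and the reduction remains valid in that setting. Below, $O(\epsilon^{m+1})$ means that the $\epsilon$-derivatives of orders $0,\dots,m$ vanish at $\epsilon=0$.

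\begin{theorem}\label{pert}
Let $Z_\epsilon$ be Lorentzian families depending smoothly on $\epsilon$, and let $m\geq0$. If $\w[Z_\epsilon]=O(\epsilon^{m+1})$, then $W[Z_\epsilon]=O(\epsilon^{m+1})$. Moreover, there are smooth tensors $g_0^{ab},\dots,g_m^{ab}$ on $\M$, with $g_0$ Lorentzian, such that $g_\epsilon=\sum_j\epsilon^jg_j$ satisfies $g_\epsilon(p_\epsilon,p_\epsilon)=O(\epsilon^{m+1})$.
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives $g_0$. Let $1\leq j\leq m$, and suppose that $q_\epsilon=\sum_{l<j}\epsilon^lg_l$ satisfies $q_\epsilon(p_\epsilon,p_\epsilon)=\epsilon^jF+O(\epsilon^{j+1})$. Write eq.~(\ref{Lf}) for $Z_\epsilon$ and $q_\epsilon$. The coefficient of $\epsilon^j$ is the equation $LF=0$, where $L$ is the operator of the unperturbed family. By Proposition~\ref{linear} and Lemma~\ref{rigid}, at each $x$ there is a unique $q$ with $f_q=F$ and $\lambda(s_0)=0$. It is smooth in $x$ for the reason given above. Setting $g_j=-q$ completes the induction. Eq.~(\ref{basic}) for $g_\epsilon$ then gives the statement about $W$.
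\end{proof}

For analytic data the signature plays no role, and the condition can be made simpler.

\begin{theorem}\label{analytic}
Let $\N$ be a connected open neighborhood of $0$ in $\mathbb R^d$, and let $Z$ be nondegenerate and real analytic in $s$, with $h$ of any signature. There is a smooth pseudo-Riemannian metric satisfying eq.~(\ref{eik}) if and only if
\begin{equation}
W_{ijk}\,s^is^js^k=0.
\end{equation}
\end{theorem}

\begin{proof}
Necessity follows from eq.~(\ref{basic}). For sufficiency, define $L$ and $L_0$ with $X^i=X_0^i=s^i$. A complex linear change of the $s^i$ turns $h_{ij}(0)$ into $\delta_{ij}$ and preserves $s^i\partial_i$. So $\ker L_0$ still has dimension $D$, by Lemma~\ref{fischer}. Step 1 above gives $q\neq0$ with $f_q$ flat at $0$, and $f_q\equiv0$ by analyticity. Nondegeneracy and smoothness in $x$ follow as before.
\end{proof}

In these conditions the coefficients of $W_{ijk}$ vanish at some point of $\N$. For a local criterion this cannot be avoided, as we show next. Consider the families
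\begin{equation}
Z=x^0+\sum_{i=1}^ds^ix^i+F(s)\,x^{n-1}.\label{graph}
\end{equation}
With $r=dx^{n-1}$ they have $h_{ij}=F_{ij}$, $\Gamma^l_{ij}=0$ and $K_{ijk}=F_{ijk}$.

\begin{proposition}\label{sharp}
Let $A^{ijk}(s,h)$ be symmetric, trace-free with respect to $h$, homogeneous in $h$ and real analytic near $(0,\delta_{ij})$, and suppose that it does not vanish at that point. Then there is an analytic Lorentzian family near $s=0$ with $A^{ijk}W_{ijk}\equiv0$ and $W\neq0$.
\end{proposition}

\begin{proof}
For the families (\ref{graph}) the condition reads $A^{ijk}(s,F_{lm})F_{ijk}=0$. Let $A_0$ be the value of $A$ at $(0,\delta_{ij})$. Harmonic cubic forms make up a space of dimension at least two, so there is one, $C\neq0$, with $A_0^{ijk}\partial_{ijk}C=0$. Choose $\xi$ with $A_0^{ijk}\xi_i\xi_j\xi_k\neq0$, and prescribe on the hyperplane $\xi_is^i=0$ the Cauchy data of $\frac12|s|^2+C$. The problem is noncharacteristic at $0$, and the Cauchy--Kovalevskaya theorem gives an analytic solution $F$. The data and the equation at $0$ determine its $3$-jet there, which is that of $\frac12|s|^2+C$. Hence $W_{ijk}(0)=\partial_{ijk}C$ is not zero.
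\end{proof}

\begin{remark}
Theorem~\ref{main} does not contradict the count (\ref{count}). For $F=\frac12|s|^2+\epsilon C$, with $C$ a harmonic cubic form, $W_{ijk}=\epsilon\,\partial_{ijk}C+O(\epsilon^2)$, and the leading term is an arbitrary constant trace-free tensor. The conditions of~\cite{Gallo} are thus algebraically independent, and at linear order none of them can simply be dropped. The reduction comes from combining them with coefficients that depend on $s$.
\end{remark}

\section{The Einstein equations}

Fix a volume element on $\M$, and use coordinates in which it is $d^nx$. Every metric has $|\det g|=1$ in suitable local coordinates, so no metric is lost in this way. For a Lorentzian family define a vector $\ell$ and a matrix $H$ by
\begin{equation}
\ell^a\alpha_a=\pm\det(p,p_1,\dots,p_d,\alpha),\qquad H_{ij}=\ell^aZ_{ij,a},
\end{equation}
where $\alpha$ is any covector and the sign is the one that makes $H$ positive. Put
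\begin{equation}
k^a=(\det H)^{-1/n}\,\ell^a,\qquad\hat h_{ij}=(\det H)^{-1/n}H_{ij}.
\end{equation}
With $\partial_k=k^a\partial/\partial x^a$, define the scalar
\begin{equation}
\mathcal R[Z]=\frac12\,\partial_k\partial_k\ln\det\hat h-\frac14\tr\Big[\big(\hat h^{-1}\partial_k\hat h\big)^2\Big].\label{calR}
\end{equation}
These are explicit expressions in the derivatives of $Z$.

Suppose that $\w=0$, and let $g$ be the metric of Theorem~\ref{main} with signature $(+,-,\dots,-)$ and $|\det g|=1$. Choose $r$ with $\ell^ar_a=1$. Then $h=H$, the basis $p,p_i,r$ has determinant $\pm1$, and Lemma~\ref{rigid}(i) gives $\lambda=(\det H)^{-1/n}$. Therefore
\begin{equation}
g^{ab}Z_{,b}=k^a,\qquad g^{ab}Z_{i,a}Z_{j,b}=-\hat h_{ij}.\label{kh}
\end{equation}
For the system (\ref{system}), the conformal factor of~\cite{Gallo} is $\Omega^2=g^{ab}Z_{,a}R_{,b}$. This is $\lambda$ for $r=R_{,a}dx^a$, and the same lemma gives
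\begin{equation}
\Omega^{2n}=\left|\det\frac{\partial(u,w_i,R)}{\partial x^a}\right|^2\,\left|\det\frac{\partial\Lambda_{ij}}{\partial R}\right|^{-1}.\label{Omega}
\end{equation}
The $n-2$ first order equations for $\Omega$ in~\cite{Gallo} are consequences of the fact that $g^{ab}$ does not depend on $s$. They therefore hold automatically for (\ref{Omega}).

For fixed $s$, the field $k$ is a null gradient, so it is geodesic, affinely parametrized and twist-free. Let $\chi$ be the endomorphism of $k^\perp/k$ induced by $\nabla k$. The Raychaudhuri equation reads
\begin{equation}
R_{ab}k^ak^b=-\partial_k\tr\chi-\tr\chi^2.
\end{equation}
The gradients of the $Z_i$ give a basis of $k^\perp/k$, with Gram matrix $-\hat h$. Since $\partial_kZ_i=0$, the Lie derivative along $k$ of the second equation in (\ref{kh}) is $\partial_k\hat h_{ij}=2Z_{i,a}Z_{j,b}\nabla^ak^b$. Thus $\chi=-\frac12\hat h^{-1}\partial_k\hat h$, and
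\begin{equation}
R_{ab}k^ak^b=\mathcal R[Z].\label{ricci}
\end{equation}
As in~\cite{FKN1,Gallo}, this one component carries all the field equations.

\begin{theorem}\label{einstein}
A Lorentzian family satisfies the two real scalar equations
\begin{equation}
\w[Z]=0,\qquad\mathcal R[Z]=8\pi G_{(n)}T_{ab}k^ak^b\label{two}
\end{equation}
if and only if it satisfies eq.~(\ref{eik}) for a Lorentzian metric with $|\det g|=1$ such that $R_{ab}-8\pi G_{(n)}T_{ab}$ is proportional to $g_{ab}$. When $T_{ab}$ is conserved, these are the Einstein equations with the cosmological constant as a constant of integration. Locally, every solution of the Einstein equations arises in this way, with $\N=S^{n-2}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and eq.~(\ref{ricci}), eqs.~(\ref{two}) say that $g$ exists and that $q^{ab}=R^{ab}-8\pi G_{(n)}T^{ab}$ has $f_q\equiv0$. By Lemma~\ref{rigid}, the latter means that $q$ is proportional to $g$. The Einstein tensor then differs from $8\pi G_{(n)}T_{ab}$ by a multiple of $g_{ab}$. If $T_{ab}$ is conserved, the contracted Bianchi identity makes this multiple constant.

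Given a Lorentzian metric, take a spacelike hypersurface with coordinates $y\in\mathbb R^{n-1}$. Solve the eikonal equation with initial values $Z=s\cdot y$, where $s\in S^{n-2}\subset\mathbb R^{n-1}$. By compactness of the sphere, the solutions exist on a common neighborhood of a given point. The covectors $p,p_i$ are independent on the hypersurface, and hence near it. The $p_i$ are orthogonal to the null covector $p$, so $g(p_i,p_j)=-\lambda h_{ij}$ is definite. Thus $Z$ is Lorentzian.
\end{proof}

One can go a step further. By Lemma~\ref{fischer}, the range of $L_0$ misses a space of dimension $D$, and $D$ is also the number of trace-free Einstein equations. These equations can be placed in the missing space.

Let $s_0$ be a local minimum of $\varphi$, and fix coordinates centered there. For any Lorentzian family, metric or not, define $\bar g^{ab}(x)$ as the form $q$ that satisfies, at $s_0$,
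\begin{equation}
f=f_i=f_{ij}=0,\quad h^{ij}f_{ijk}=0,\quad h^{ij}h^{kl}f_{ijkl}=0,\quad\lambda>0,\quad|\det q|=1.\label{osc}
\end{equation}
There is exactly one such form. Given $\lambda$, the condition on the third derivatives fixes $\mu_i$ by eq.~(\ref{third}), and the one on the fourth derivatives fixes $\kappa$ by eq.~(\ref{kappa}). Lemma~\ref{rigid}(i) then fixes $\lambda$. So $\bar g$ is a smooth Lorentzian metric, built from the $4$-jet of $p$ at $s_0$. Let $E^{ab}(x)$ be its trace-free Ricci tensor.

\begin{theorem}\label{merged}
A Lorentzian family satisfies the single real equation
\begin{equation}
\w[Z]=E^{ab}Z_{,a}Z_{,b}\label{one}
\end{equation}
if and only if it satisfies eq.~(\ref{eik}) for a Lorentzian metric with $|\det g|=1$ that solves the vacuum Einstein equations with some cosmological constant.
\end{theorem}

\begin{proof}
Such a metric, taken with signature $(+,-,\dots,-)$, satisfies (\ref{osc}). It therefore equals $\bar g$, and both sides of eq.~(\ref{one}) vanish.

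Conversely, assume eq.~(\ref{one}). It suffices to show that $E=0$, because then $\w=0$ and the normalized metric of Theorem~\ref{main} is $\bar g$. Suppose that $E\neq0$ at some $x$. Eq.~(\ref{Lf}) with $q=\bar g$ becomes
\begin{equation}
Lf_{\bar g}=2\lambda f_E,\qquad\lambda(s_0)>0.\label{clash}
\end{equation}
We compare the lowest Taylor terms of the two sides at $s_0$.

Adding a combination of $p$ and $p_i$ to $r$, we obtain a basis at $s_0$ with $\bar g(r,p_i)=\bar g(r,r)=0$. In this basis
\[
p(s)=\big(1+O(|s|^2)\big)\,p+\big(s^i+O(|s|^2)\big)\,p_i+\big(\tfrac12h(s,s)+O(|s|^3)\big)\,r .
\]
Give $p,p_i,r$ the weights $0,1,2$, and let $j$ be the least total weight of a nonzero entry of $E$. Then $f_E=O(|s|^j)$. For $j=0,\dots,4$, its term of degree $j$ is respectively
\begin{gather*}
E(p,p),\qquad 2E(p,p_i)s^i,\qquad E(p_i,p_l)s^is^l+E(p,r)\,h(s,s),\\
E(p_i,r)\,s^i\,h(s,s),\qquad\tfrac14E(r,r)\,h(s,s)^2 .
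\end{gather*}
This term belongs to $\ker L_0$, and it is clearly nonzero if $j\neq2$. If it vanished for $j=2$, we would have $E(p_i,p_l)=-E(p,r)h_{il}$, and the trace of $E$ would be $nE(p,r)/\lambda$. As $E$ is trace-free, all entries of weight two would vanish, contrary to the choice of $j$. So the lowest term on the right of eq.~(\ref{clash}) is a nonzero element of $\ker L_0$.

In particular $f_{\bar g}$ is not flat at $s_0$. Let $P$ be its lowest term. No nonzero combination of the polynomials (\ref{kernel}) satisfies the conditions on $f$ in (\ref{osc}), so $L_0P\neq0$. By eq.~(\ref{leading}), $L_0P$ is the lowest term on the left of eq.~(\ref{clash}). It lies in both the range and the kernel of $L_0$, which contradicts Lemma~\ref{fischer}.
\end{proof}

\begin{remark}
Eqs.~(\ref{two}) are partial differential equations on $\M\times\N$. Eq.~(\ref{one}) is local in $x$ but not in $s$, because it also involves derivatives of $Z$ evaluated at $s_0$.
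\end{remark}

\section{NSF of GR in 4 and 5 dimensions}

\subsection{The equations}

We return to the notation of~\cite{Gallo}, with $s^*$ the complex conjugate of $s$. In four dimensions $h_{ss}=S_R$, $h_{ss^*}=1$ and $h_{s^*s^*}=S^*_R$, and the family is Lorentzian when $|S_R|<1$. The only components of (\ref{gallom}) that can be nonzero are $\m=\m_{sss}$ and its conjugate. Take $\varphi=ss^*$ on a disc. Then $X^s=\xi/(1-S_RS^*_R)$ with $\xi=s-S^*_Rs^*$, and by eq.~(\ref{wexplicit}) the condition $\w=0$ reads
\begin{equation}
\mathrm{Re}\left\{\xi\left[\xi^2+\tfrac34S^*_R\left(2ss^*-S_Rs^2-S^*_Rs^{*2}\right)\right]\m\right\}=0.\label{four}
\end{equation}
On any disc centered at $s=0$, this real equation is equivalent to the complex metricity condition $\m=0$.

In five dimensions, with the parameters ordered as $(s,s^*,\gamma)$,
\begin{equation}
h_{ij}=\begin{pmatrix}S_R&1&\Phi_R\\1&S^*_R&\Phi^*_R\\\Phi_R&\Phi^*_R&\Upsilon_R\end{pmatrix}.
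\end{equation}
By Sylvester's criterion, the family is Lorentzian exactly when
\begin{equation}
|S_R|<1,\qquad\Upsilon_R(1-S_RS^*_R)-2\Phi_R\Phi^*_R+S_R\Phi_R^{*2}+S^*_R\Phi_R^2>0 .
\end{equation}
In dimension $n$ the same criterion gives $n-3$ explicit inequalities, which answers the question of signature raised in~\cite{Gallo}. With $\varphi=ss^*+\frac12\gamma^2$, the vector $X$ solves $h_{ij}X^j=(s^*,s,\gamma)$. On any region $\{\varphi<c\}$, the seven metricity conditions are then equivalent to
\begin{equation}
\left[5X^iX^j-3\,h(X,X)\,h^{ij}\right]X^k\,\m_{ijk}=0 .
\end{equation}

As a check on eq.~(\ref{Omega}), take the plane waves in five-dimensional Minkowski space used in~\cite{Gallo}. The Jacobian has modulus $\sin^4\gamma/[\sqrt2\,(1+ss^*)^4]$, and $|\det h|=(1+ss^*)^2/(2\sin^2\gamma)$. Hence $\Omega=\sin\gamma/(1+ss^*)$, the factor found there by solving differential equations.

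\subsection{A simple example}

The way in which one condition does the work of many can be seen in the four-dimensional family
\begin{equation}
Z=x^0+s\,x^++s^*x^-+\left[ss^*+\epsilon F(s,s^*)\right]x^3,
\end{equation}
where $x^-$ is the conjugate of $x^+$ and $F$ is a real polynomial. To first order in $\epsilon$ we have $\m=\epsilon F_{sss}$, and eq.~(\ref{four}) becomes
\begin{equation}
s^3F_{sss}+s^{*3}F_{s^*s^*s^*}=0 .
\end{equation}
The operator on the left multiplies $s^as^{*b}$ by $a(a-1)(a-2)+b(b-1)(b-2)$. Both summands are nonnegative, so the sum vanishes only if $a,b\leq2$. The two terms of the equation must therefore vanish separately. The nine monomials that remain are the deformations of the conformal metric at a point.

In dimension $n$, take $h_{ij}=\delta_{ij}$ and $X_0^i=s^i$. If $Y_l$ is a homogeneous harmonic polynomial of degree $l$, and $m-l$ is even and nonnegative, then
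\begin{equation}
L_0\big(|s|^{m-l}Y_l\big)=\frac{m-2}{n}\Big[(n-3)\,m(m-4)+3\,l(l+n-4)\Big]\,|s|^{m-l}Y_l .
\end{equation}
The factor vanishes exactly for $m=2$ and for $(m,l)=(0,0),(1,1),(3,1),(4,0)$, in agreement with (\ref{kernel}).

\section{Final comments}

We have proved that in every dimension $n\geq4$ the NSF needs only one real metricity condition, as it does in three dimensions. The field equations of~\cite{Gallo} are $\frac16(n^2-4)(n-3)+n-1$ equations for $Z$ and $\Omega$. They can be replaced by the two equations (\ref{two}) for $Z$ alone, or in vacuum by eq.~(\ref{one}). If one starts from the functions $\Lambda_{ij}$ instead of $Z$, the integrability conditions of the system (\ref{system}) must still be imposed. As usual, $Z$ is assumed smooth, so caustics are excluded.

The proof of Theorem~\ref{main} takes place at one point $x$, and so it also strengthens the Maschke--Pick--Berwald theorem. A connected, locally strongly convex hypersurface of dimension at least two lies on a quadric as soon as its cubic form vanishes on the gradient of one admissible function, the gradient being taken with respect to the second fundamental form.

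For indefinite $h$ we have treated only analytic data, because the energy estimate uses $h>0$. We do not know whether a single condition of this kind exists for smooth data in the other signatures.

\section*{Appendix A}

Here we prove Lemma~\ref{fischer}. Both $h(s_0)$ and the Hessian of $\varphi$ at $s_0$ are positive definite. After a linear change of coordinates, $h_{ij}(s_0)=\delta_{ij}$ and $X_0^i=\alpha_is^i$ (no sum), with $\alpha_i>0$. Define an inner product on polynomials by declaring the monomials orthogonal, with $\langle s^\beta,s^\beta\rangle=\beta!/\alpha^\beta$ in multi-index notation. One checks on monomials that multiplication by $X_0^i$ is the adjoint of $\partial_i$. Since $\tf$ is an orthogonal projection with constant coefficients,
\begin{equation}
\langle L_0F,\tilde F\rangle=\sum_{i,j,k}\langle\tf F_{ijk},\tilde F_{ijk}\rangle=\sum_{i,j,k}\langle\tf F_{ijk},\tf\tilde F_{ijk}\rangle .
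\end{equation}
Thus $L_0$ is symmetric, and its range is orthogonal to its kernel. Taking $\tilde F=F$ shows that $L_0F=0$ if and only if $\tf F_{ijk}=0$, that is,
\begin{equation}
F_{ijk}=\delta_{ij}v_k+\delta_{jk}v_i+\delta_{ik}v_j,\qquad v_i=\tfrac1n\,\partial_i\Delta F .\label{puretrace}
\end{equation}

The matrix $v_{il}=\partial_lv_i$ is symmetric. The symmetry of $F_{ijkl}$ in $k$ and $l$ gives
\[
\delta_{jk}v_{il}+\delta_{ik}v_{jl}=\delta_{jl}v_{ik}+\delta_{il}v_{jk}.
\]
Contracting $j$ with $k$, we find $v_{il}=\psi\,\delta_{il}$ for some function $\psi$. Then $\delta_{il}\partial_j\psi=\delta_{ij}\partial_l\psi$, and $\psi$ is constant because $d\geq2$. So $F$ is determined, up to a polynomial of degree two, by the $d+1$ constants $v_i(0)$ and $\psi$. The $d+1$ polynomials $s^i|s|^2$ and $|s|^4$ do satisfy eq.~(\ref{puretrace}). The kernel is therefore spanned by (\ref{kernel}), and its dimension is
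\[
1+d+\tfrac12d(d+1)+d+1=\tfrac12n(n+1)-1 .
\]

\section*{Appendix B}

Here we prove Lemma~\ref{energy}. Norms, integrals, $\nabla$ and $\Delta$ refer to the Riemannian metric $h$ on $\N$. We work on the region $\{c<\varphi\leq c+\delta\}$, and write $A\lesssim A'$ if $A\leq CA'$ with a constant $C$ that is uniform on this region. Put
\begin{equation}
\sigma=\sqrt{\varphi-c}\leq1,\qquad\nu=\frac{\nabla\varphi}{|\nabla\varphi|},\qquad\Pi^{ij}=h^{ij}-\nu^i\nu^j .
\end{equation}
For $0<\tau\leq\delta$, the level set $\Sigma_\tau=\{\varphi=c+\tau\}$ is a compact hypersurface without boundary, with unit normal $\nu$.

\paragraph{The level sets.}
The closure of the region contains finitely many critical points, all at the level $c$. At a small distance $\rho$ from one of them, nondegeneracy gives $|\nabla\varphi|\gtrsim\rho$, while $|\varphi-c|\lesssim\rho^2$. Away from them $|\nabla\varphi|$ is bounded below. Hence
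\begin{equation}
|\nabla\varphi|\gtrsim\sigma,\qquad|\nabla\nu|\lesssim\sigma^{-1},\qquad|\nabla^2\nu|\lesssim\sigma^{-2}.\label{nu}
\end{equation}
The second fundamental form of $\Sigma_\tau$ is thus $O(\sigma^{-1})$. By the Gauss equation, its Ricci tensor is $O(\sigma^{-2})$. The divergence theorem for $\nu$ between $\Sigma_\tau$ and $\Sigma_\delta$ shows that its area is $O(\tau^{-1/2})$.

The descending gradient line from a point of $\Sigma_\tau$ reaches $\{\varphi\leq c\}$ within a length $\lesssim\int_0^\tau t^{-1/2}dt=2\sqrt\tau$. Since $F$ is flat on that set, repeated integration along the line gives
\begin{equation}
|F|+|\nabla F|+|\nabla^2F|=O(\sigma^m)\qquad\text{for every } m.\label{flat}
\end{equation}

\paragraph{The equation.}
Dividing $LF=0$ by $|\nabla\varphi|^3$, we obtain
\begin{equation}
\Big|\nu^i\nu^j\nu^k\nabla_i\nabla_j\nabla_kF-\frac3n\,\nu(\Delta F)\Big|\lesssim|\nabla^2F|+|\nabla F|+|F|.\label{ineq}
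\end{equation}
Introduce the operator
\begin{equation}
\Box=\frac n3\,\nu^i\nu^j\nabla_i\nabla_j-\Delta=a\,\nu^i\nu^j\nabla_i\nabla_j-\Pi^{ij}\nabla_i\nabla_j,\qquad a=\frac{n-3}{3}.
\end{equation}
It is a wave operator, because $a>0$ for $n\geq4$. Let
\begin{equation}
y=\Box F,\qquad v=\nu(F),\qquad e=|\nabla^2F|^2+\sigma^{-2}|\nabla F|^2+F^2 .
\end{equation}
Then $y^2+|\nabla v|^2\lesssim e$. The third order terms of both $\nu(y)$ and $\Box v$ are $n/3$ times those on the left of (\ref{ineq}). The other terms come from the curvature of $h$ and from derivatives of $\nu$. By (\ref{nu}) they are $O(\sigma^{-1}|\nabla^2F|+\sigma^{-2}|\nabla F|)$. Therefore
\begin{equation}
|\nu(y)|+|\Box v|\lesssim\sigma^{-1}\sqrt e.\label{pair}
\end{equation}

\paragraph{The energy.}
Define
\begin{eqnarray}
\eta&=&y^2+a\,\nu(v)^2+|\Pi\nabla v|^2+\sigma^{-2}|\nabla F|^2+F^2,\\
J&=&\eta\,\nu-2\,\nu(v)\,\Pi\nabla v,
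\end{eqnarray}
and $\mathcal E(\tau)=\int_{\Sigma_\tau}\eta=\int_{\Sigma_\tau}h(J,\nu)$. In the divergence of $J$, the two terms containing $\nabla^2v(\nu,\Pi\nabla v)$ cancel. What is left is
\begin{equation}
\dv J=2y\,\nu(y)+2\,\nu(v)\,\Box v+\nu(\sigma^{-2})\,|\nabla F|^2+O(\sigma^{-1}e).
\end{equation}
Since $\nu(\sigma^{-2})\leq0$, the bound (\ref{pair}) gives $\dv J\lesssim\sigma^{-1}e$. By the divergence theorem, the coarea formula and (\ref{nu}),
\begin{equation}
\mathcal E'(\tau)=\int_{\Sigma_\tau}\frac{\dv J}{|\nabla\varphi|}\lesssim\frac1\tau\int_{\Sigma_\tau}e .\label{growth}
\end{equation}

\paragraph{The energy controls all second derivatives.}
From $\nabla_iv=\nu^j\nabla_i\nabla_jF+(\nabla_i\nu^j)\nabla_jF$ we get $|\nabla^2F(\nu,\cdot)|^2\lesssim\eta$. Let a bar denote the intrinsic operators of $\Sigma_\tau$. The tangential part of $\nabla^2F$ differs from $\bar\nabla^2F$ by $O(\sigma^{-1}|\nabla F|)$. In particular,
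\[
\bar\Delta F=a\,\nabla^2F(\nu,\nu)-y+O(\sigma^{-1}|\nabla F|),
\]
so that $(\bar\Delta F)^2\lesssim\eta$. The integrated Bochner identity on $\Sigma_\tau$ gives
\begin{equation}
\int_{\Sigma_\tau}|\bar\nabla^2F|^2=\int_{\Sigma_\tau}\Big[(\bar\Delta F)^2-\overline{\mathrm{Ric}}(\bar\nabla F,\bar\nabla F)\Big]\lesssim\mathcal E(\tau).
\end{equation}
Hence $\int_{\Sigma_\tau}e\lesssim\mathcal E(\tau)$.

\paragraph{Conclusion.}
By (\ref{growth}) there is a constant $C$ with $\mathcal E'\leq C\mathcal E/\tau$. So $\tau^{-C}\mathcal E(\tau)$ is nonnegative and nonincreasing on $(0,\delta]$. By (\ref{flat}) and the bound on the area, it tends to zero as $\tau\to0$. Thus $\mathcal E\equiv0$, and $F=0$ on every $\Sigma_\tau$.

\end{document}
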